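\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\pref}{Pref}
\DeclareMathOperator{\suff}{Suff}

\begin{document}

\title{\textbf{Tandem-Duplication Channels\\ with Uncomputable Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data kept in the DNA of a living organism is corrupted by tandem
duplications, each of which repeats a block of the stored sequence. It
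has been an open problem to construct good codes against any number of
duplications whose lengths lie in a general set $U$. In this paper, we
show that the problem has no optimal algorithmic solution. For every
alphabet with at least two letters, including that of DNA, we give a
fixed finite set $U$ for which confusability is undecidable, the size of
the largest code is uncomputable, and every computable family of codes
has rate strictly below capacity. Over the binary alphabet, the
zero-error capacity of this single channel is an uncomputable real
number, Turing equivalent to the halting problem. On the positive side,
we construct explicit codes with linear-time decoding whose rate tends
to $1$ whenever the lengths lie between $k$ and $k+o(\sqrt{k})$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{iving} cells can carry digital data in their genome
\cite{Shi17}, but each round of replication exposes that data to
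mutation. One such mutation is the \emph{tandem duplication}, in which a
block is repeated immediately after itself, as in
$GATCA\Rightarrow GATC\underline{ATC}A$. Since mutations accumulate over
the generations, it is natural to ask for codes that survive any number
of them.

This problem was posed by Jain, Farnoud, Schwartz, and Bruck
\cite{JFSB17}. Their channel is specified by an alphabet and a set $U$ of
allowed duplication lengths. They gave optimal codes for $U=\{k\}$ and
$U=\{1,2\}$, and codes for $U=\{1,2,3\}$. These constructions rest on
the fact that undoing duplications always leads to the same irreducible
word, the root. They proved that roots are not unique for the remaining
sets $U$, apart from degenerate cases over one or two letters, and left
open the construction of codes for general $U$.

Several further cases have been studied since. Kova\v{c}evi\'c
\cite{Kov22} showed that the codes of \cite{JFSB17} for $U=\{1,2,3\}$
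have optimal rate. Zeraatpisheh, Esmaeili, and Gulliver \cite{ZEG19}
constructed codes for some other small sets. Yu and Schwartz \cite{YS24}
treated larger families of sets, under the assumption that the
duplications are disjoint or all of the same length. Chee, Chrisnata,
Kiah, and Nguyen \cite{CCKN17} decided in linear time whether two words
are confusable for $U=\{1,2,3\}$, and conjectured that this question is
undecidable for $U=\{1,\dots,k\}$, $k>3$. Whenever the capacity was
determined in these works, it was that of a finite-state constraint. One
might therefore hope for a procedure that turns any finite $U$ into a
capacity formula and matching codes.

We prove that no such procedure exists, and that the failure already
occurs for a single channel. For every $q\geq 2$ there is a finite set
$U$ such that no algorithm, whatever its running time, produces $q$-ary
codes that achieve the capacity (Theorem~\ref{th:main}). For the same
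$U$, confusability is undecidable and the size of the largest code of
length $n$ is uncomputable. For $q=2$, the capacity is an uncomputable
real number, whose digits solve the halting problem
(Theorem~\ref{th:binary}). The set $U$ is large, and is built for the
purpose. It is not of the form $\{1,\dots,k\}$, so the conjecture of
\cite{CCKN17} is not settled here.

In place of roots we use invariants that take values in non-commutative
groups. These also have a constructive use. If the smallest length in $U$
is $k$ and the largest is $k+d$, we obtain explicit codes of rate
$1-O((\abs{U}(d+1)+\log k)/k)$, with no restriction on how duplications
overlap (Theorem~\ref{th:code}). In particular, the channels above have
simple codes of rate close to $1$, although their capacity cannot be
reached by any algorithm.

We also note that uncomputability is known elsewhere in information
theory. Elkouss and P\'erez-Garc\'ia \cite{EP18} showed that no algorithm
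approximates the capacity of a finite-state channel given as input, and
Hochman and Meyerovitch \cite{HM10} showed that two-dimensional
constraints can have uncomputable entropy. There, a computation is
written into a transition table or a list of forbidden patterns. A
duplication channel has no such table: it treats all blocks of a given
length alike. The closest algebraic results we know are those on free
idempotent-generated semigroups \cite{GR12,DGR17}, which contain
arbitrary groups and may have an undecidable word problem. Their
relations, too, can be chosen individually.

Our approach encodes the triangles of a two-dimensional complex as
lengths, and the sharing of edges as congruences between lengths. The
main difficulty is that the channel also duplicates all the unintended
blocks of these lengths. We show that these do not collapse the encoded
group, using Gersten's theorem on equations over groups
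\cite{Ger87a,Ger87b}. We then show that identifying an encoded nontrivial
element with the identity strictly lowers the capacity. This last step is
an analogue of growth tightness for groups \cite{GH97}, and its counting
is in the spirit of Kesten's pattern theorem \cite{Kes63}.

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:codes} gives the
explicit codes, and Section~\ref{sec:conf} characterizes confusability of
binary words. Section~\ref{sec:group} encodes a group in a set of
lengths, and Section~\ref{sec:main} proves the main theorems. Open
questions are collected in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prel}

Let $\Sigma=\{0,1,\dots,q-1\}$, $q\geq 2$. The empty word is $\epsilon$,
and $\pref_i(x)$ and $\suff_i(x)$ are the prefix and the suffix of length
$i$ of a word $x$. Throughout, $U$ is a finite non-empty set of positive
integers, and
\[ k=\min U,\qquad K=\max U,\qquad d=K-k,\qquad
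   \Delta=\{\ell-k \mid \ell\in U\}. \]
A \emph{duplication} turns $\alpha u\beta$ into $\alpha uu\beta$, where
$\abs{u}\in U$. The words obtained from $x$ by zero or more duplications
are its \emph{descendants}, and they form the set $D_U^*(x)$. Two words
are \emph{confusable} if they have a common descendant. They are
\emph{equivalent}, written $x\equiv y$, if one is obtained from the other
by duplications and their inverses. Confusable words are equivalent, and
equivalent words use the same set of letters.

Following \cite{JFSB17}, an $(n,M;*)_U$ \emph{code} is a set of $M$ words
of length $n$, no two of which are confusable. The largest such $M$ is
$A_q(n;*)_U$, and the zero-error capacity is
\[ \ccap_q(*)_U=\limsup_{n\to\infty}\frac1n\log_q A_q(n;*)_U. \]

A \emph{window} is a substring of length $k$. A \emph{labeling} is a map
$f:\Sigma^k\to G$ into a group. We extend it to all words by multiplying
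the labels of the windows from left to right,
\[ f(x_1x_2\dots x_n)=\prod_{i=1}^{n-k+1}f(x_i\dots x_{i+k-1}). \]
If $\abs{u}\geq k$, the $\abs{u}$ windows of $u\pref_{k-1}(u)$ are called
the \emph{cyclic windows} of $u$.

\begin{definition}
A labeling $f$ is \emph{balanced} if $f(u\pref_{k-1}(u))=1$ for every
word $u$ with $\abs{u}\in U$.
\end{definition}

Rotating $u$ replaces this product by a conjugate, so the condition
depends only on $u$ as a cyclic word.

\begin{lemma}\label{lem:inv}
If $f$ is balanced and $x\equiv y$, then $f(x)=f(y)$.
\end{lemma}
\begin{IEEEproof}
The windows of $\alpha uu\beta$ that start in the first copy of $u$ are
the cyclic windows of $u$. The others are, in order, the windows of
$\alpha u\beta$.
\end{IEEEproof}

A real number is \emph{computable} if an algorithm approximates it to any
requested precision. It is \emph{computable from above} (respectively,
\emph{from below}) if an algorithm lists a non-increasing (respectively,
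non-decreasing) sequence of rationals converging to it. A set is
\emph{enumerable} if an algorithm lists its elements.

\section{Codes from Free-Group Invariants}\label{sec:codes}

In this section we construct a balanced labeling with values in a free
group. Let $r=\abs{U}$ and $\Delta=\{\delta_1<\dots<\delta_r\}$. Define
the markers
\[ \mu_1=\dots=\mu_r=10^{d+1}1,\qquad \mu_0=\mu_{r+1}=10^{d+2}1. \]
A \emph{zone} is a word $\mu_0z_0\mu_1z_1\dots\mu_rz_r\mu_{r+1}$ with
$\abs{z_j}\in\Delta$ for all $j$. Its length is at most $L=(2r+3)(d+4)$.
The only runs of more than $d$ zeros in a zone are those of the markers,
so a zone determines its $z_j$'s. We assume $k\geq 2L$, and set
\[ m=k-\sum_{j=0}^{r+1}\abs{\mu_j}-\sum_{j=1}^r\delta_j\geq k-L. \]

For $0\leq i\leq r$, a window has \emph{type} $i$ and \emph{payload}
$W\in\Sigma^m$ if it equals
\[ \mu_{i+1}z_{i+1}\dots z_r\mu_{r+1}\;W\;\mu_0z_0\dots z_{i-1}\mu_i, \]
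where the list $(\abs{z_j})_{j\neq i}$, in increasing order of $j$, is a
permutation of $(\delta_1,\dots,\delta_r)$. Its \emph{sign} is $(-1)^i$
times the sign of that permutation. Reading the long runs of zeros from
the two ends shows that a window has at most one such representation.

Let $\cP\subseteq\Sigma^m$, and let $F$ be the free group with generators
$e_W$, $W\in\cP$. The labeling $\omega_\cP$ assigns $e_W^{\pm1}$,
according to the sign, to each window with payload $W\in\cP$. It assigns
the identity to all other windows.

\begin{example}
Let $U=\{k,k+1\}$, and consider a cyclic word made of a zone with
$(\abs{z_0},\abs{z_1},\abs{z_2})=(1,0,1)$ and a payload $W\in\cP$. Its
length is $k+1$. The cyclic window that omits $z_0$ has the list $(0,1)$
and the label $e_W$. The one that omits $z_2$ has the list $(1,0)$ and
the label $e_W^{-1}$.
\end{example}

\begin{lemma}\label{lem:omega}
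The labeling $\omega_\cP$ is balanced.
\end{lemma}
\begin{IEEEproof}
Let $\abs{u}\in U$. A cyclic window of type $i$ omits $\abs{u}-k\in\Delta$
consecutive letters of $u$. Calling them $z_i$, we obtain a decomposition
of the cyclic word $u$ into a zone and a payload $W$. Among the $r+1$
lengths $\abs{z_j}$, each element of $\Delta$ occurs once, except for
$\abs{u}-k$, which occurs at two indices $i<i'$. Hence exactly two cyclic
windows give this decomposition, of types $i$ and $i'$. Their lists
differ by moving one entry past $i'-i-1$ others, so their signs are
opposite.

Both windows start on the arc from the first letter of $\mu_0$
(excluded) to the first letter of $\mu_{r+1}$ (included). These two
markers are consecutive occurrences of $10^{d+2}1$ in the cyclic word.
Distinct decompositions therefore have disjoint arcs, and the nontrivial
labels cancel in cyclically adjacent pairs.
\end{IEEEproof}

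\begin{construction}\label{con:code}
Let $h=\max\{d+3,\lceil\log_q 2k\rceil\}$, and assume $m>h+1$. For every
$a\in\Sigma^{m-h-1}$ that does not contain $0^h$, define the block
\begin{equation}\label{eq:block}
\mu_11^{\delta_1}\mu_2\dots\mu_r1^{\delta_r}\mu_{r+1}\;W\;\mu_01^{d+2},
\qquad W=0^h1a,
\end{equation}
of length $k+d+2$. The code $C$ consists of all concatenations of
$b=\lfloor n/(k+d+2)\rfloor$ blocks, padded with $1$'s to length $n$.
\end{construction}

\begin{theorem}\label{th:code}
The set $C$ of Construction~\ref{con:code} is an $(n,M;*)_U$ code with
$M\geq q^{(m-h-2)b}$. For fixed $U$, it is encoded and decoded in linear
time. Consequently,
\[ \ccap_q(*)_U\geq 1-\frac{L+h+d+4}{k}
   =1-O\left(\frac{\abs{U}(d+1)+\log k}{k}\right). \]
\end{theorem}
\begin{IEEEproof}
Let $\cP$ consist of the words that begin with $0^h$. In a codeword,
$0^h$ occurs only at the beginnings of the words $W_1,\dots,W_b$ of its
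blocks. Each of these is followed by $\mu_01^{d+2}$, whereas a window of
type $i\geq1$ has a zero among the $d+2$ letters after $\mu_0$. Thus each
$W_j$ is the payload of just one window, of type $0$ and positive sign.
The label of the codeword is the reduced word $e_{W_1}\cdots e_{W_b}$.

By Lemmas~\ref{lem:inv} and~\ref{lem:omega}, every descendant has the
same label. The decoder computes it in one pass, using a stack to cancel
adjacent inverses, and reads off the blocks. Finally, the fraction of
words $a$ that contain $0^h$ is at most $kq^{-h}\leq1/2$, which gives the
bound on $M$.
\end{IEEEproof}

We shall also need to know that few words have a short label. We write
$\|g\|$ for the length of $g\in F$ as a reduced word. The following lemma
is proved in the appendix.

\begin{lemma}\label{lem:short}
Fix $q$ and $\Delta$. There is $\kappa>0$ such that the following holds
for all large enough $k$. If $\cP$ omits at most a fraction $q^{-k/40}$
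of $\Sigma^m$, then for some $c>0$ and all large $n$,
\[ \abs{\{w\in\Sigma^n \mid \|\omega_\cP(w)\|<cn\}}\leq q^{(1-\kappa)n}. \]
\end{lemma}

\section{Confusability of Binary Words}\label{sec:conf}

In this section we assume
\begin{equation}\label{eq:top}
4\leq d\leq k,\qquad K-2,\ K-1\in U,
\end{equation}
and show that equivalent binary words are confusable. This is special to
two letters.

\begin{example}\label{ex:three}
The word $x=10^{K-2}2$ has the descendants $xx$ and $10^{K-2+k}2$. These
are equivalent but not confusable, since every descendant of the first,
and no descendant of the second, has a $2$ to the left of a $1$.
\end{example}

\begin{lemma}\label{lem:mix}
Let $n\geq4$, and let $z\in\Sigma^n$ contain $01$ or $10$. Every binary
word of length $n$ can be reached from $z$ by deleting single letters and
repeating substrings of length $1$ or $2$, while keeping the length in
$\{n-2,n-1,n\}$.
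\end{lemma}
\begin{IEEEproof}
Call $w$ available if it is a substring of a reachable word of length
$n$. Suppose $w$ is available, $w'$ is obtained from it by repeating a
substring of length $j\leq2$, and $\abs{w'}\leq n$. Then $w'$ is
available: delete $j$ letters outside $w$, and then repeat the substring.
Hence $0101$ or $1010$ is available, and so are $0,1,01,10,010,101$.
These are the only non-empty binary words with no substring $uu$,
$1\leq\abs{u}\leq2$. Every other one is obtained from them by such
repetitions.
\end{IEEEproof}

Each move in Lemma~\ref{lem:mix} replaces the current word by $pt$, where
$p$ is one of its prefixes and $t$ is one of its suffixes.

A \emph{safe step} replaces a window $v$ of a word by a descendant of
$v$. Let $\approx$ be the equivalence relation generated by safe steps.
It is preserved when words are concatenated on either side.

\begin{lemma}\label{lem:safe}
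If $x\approx y$, then $x$ and $y$ are confusable.
\end{lemma}
\begin{IEEEproof}
All duplications have length at least $k$, so every descendant of a
window $v$ begins and ends with $v$. A safe step can therefore be viewed
either as an insertion just before $v$ or as an insertion just after it.
Consider two safe steps from the same word, at windows starting at
positions $i\leq j$. View the first as an insertion before its window,
and the second as an insertion after its window. Neither disturbs the
other window, and performing both, in either order, gives the same word.
By this diamond property, any two words related by $\approx$ lead to a
common word by safe steps.
\end{IEEEproof}

Fix a binary word $v$ of length $k$. Write $z\to z'$ if
$\abs{z},\abs{z'}\in\Delta$ and $z'=pt$, where $p$ is a prefix of $zv$
and $t$ is a suffix of $vz$. Let $Z(v)$ be the set of words reachable
from $\epsilon$ in this way.

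\begin{lemma}\label{lem:loop}
We have $vzv\approx v$ for all $z\in Z(v)$. If both letters occur in
$\pref_d(v)\suff_d(v)$, then $Z(v)$ contains every binary word $z$ with
$\abs{z}\in\Delta$.
\end{lemma}
\begin{IEEEproof}
We show by induction that $vzv\approx v$, and that $v$ has a descendant
$\alpha vzvzv\beta$ with $\alpha v\approx v\approx v\beta$. For
$z=\epsilon$, take the descendant $vvv$. Now let $z\to z'=pt$, and put
$\alpha'=\alpha vz$ and $\beta'=zv\beta$. Then
$\alpha'v\approx v\approx v\beta'$. Duplicating $tvp$ once, or twice, in
the descendant $\alpha'v\beta'$ gives $\alpha'vz'v\beta'$, or
$\alpha'vz'vz'v\beta'$. The first of these shows that
$v\approx\alpha'vz'v\beta'\approx vz'v$, and the second completes the
induction.

For the second claim, $Z(v)$ contains $\pref_i(v)\suff_{d-i}(v)$ for
$0\leq i\leq d$, and one of these words has both letters. By
\eqref{eq:top} and Lemma~\ref{lem:mix}, $Z(v)$ contains all binary words
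of length $d$. Their prefixes with lengths in $\Delta$ are reached in one
more step.
\end{IEEEproof}

\begin{theorem}\label{th:conf}
Under \eqref{eq:top}, two binary words are confusable if and only if they
are equivalent.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:safe}, it suffices to show $uu\approx u$ for binary $u$
with $\abs{u}=k+j\in U$. For each decomposition $u=tvp$ with $\abs{v}=k$
we have $uu=tv(pt)vp$, so it is enough that $pt\in Z(v)$ for one of them.
Lemma~\ref{lem:loop} gives this unless $\pref_d(v)\suff_d(v)$ is a power
of a single letter for every window $v$ of $u$. In that case the letter,
say $a$, is the same for all windows, because the $d$-prefixes of
consecutive windows overlap. Then $u$ begins and ends with $a^d$. Taking
$t=\epsilon$, we get $p=a^j=\pref_j(v)\in Z(v)$.
\end{IEEEproof}

We end this section with two consequences that hold over any alphabet.

\begin{lemma}\label{lem:reach}
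Let $v\in\Sigma^k$ contain $01$, and let $u$ be binary with
$\abs{u}\in U$. Some descendant of $v$ contains $u^4$.
\end{lemma}
\begin{IEEEproof}
Two duplications give a descendant containing $zz$, where
$z=\pref_K(vv)$. Apply Lemma~\ref{lem:mix} with $n=K$. If a move takes
$z$ to $pt$, then $zz$ contains $tp$, and duplicating $tp$ twice creates
$(pt)(pt)$. Thus every binary word of length $K$, and so also $u$, occurs
in a descendant of $v$. Now duplicate $u$ three times.
\end{IEEEproof}

\begin{lemma}\label{lem:replace}
Let $X\equiv X'$ be binary words of length at least $2K$, with the same
$K$-prefix and the same $K$-suffix, and let $\alpha,\beta\in\Sigma^*$.
Every descendant of $\alpha X'\beta$ has a descendant in
$D_U^*(\alpha X\beta)$.
\end{lemma}
\begin{IEEEproof}
We claim that every descendant of $\alpha X'\beta$ has the form
$\alpha'T'\beta'$, with $T'\in D_U^*(X')$, and that
$\alpha'T\beta'\in D_U^*(\alpha X\beta)$ for some $T\in D_U^*(X)$ with
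the same $K$-prefix and $K$-suffix as $T'$. Consider one more
duplication, of a substring $u$ of $\alpha'T'\beta'$.
\begin{enumerate}
\item If $u$ starts in $\alpha'$, it lies in $\alpha'\pref_K(T')$. The
duplication inserts a copy of $u$ into $\alpha'$, and the same is
possible in $\alpha'T\beta'$. The case where $u$ ends in $\beta'$ is
symmetric.
\item If $u$ lies in $\pref_K(T')$, duplicate it also in $T$. The new
$K$-prefixes agree, and the $K$-suffixes are unchanged. The case where
$u$ lies in $\suff_K(T')$ is symmetric.
\item Otherwise $u$ lies in $T'$, and the $K$-prefix and $K$-suffix of
$T'$ are unchanged. Keep $T$.
\end{enumerate}
This proves the claim. Since $T\equiv T'$ are binary, they have a common
descendant by Theorem~\ref{th:conf}.
\end{IEEEproof}

\section{Encoding a Group in the Duplication Lengths}\label{sec:group}

We first recall two results from group theory. A \emph{spherical diagram}
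over a two-dimensional complex is a cell decomposition of the sphere,
together with a map to the complex that takes each open cell
homeomorphically onto an open cell. It \emph{folds} if two faces that
share an edge are mapped to the same cell, as mirror images across that
edge. The complex is \emph{diagrammatically reducible} (DR) if all its
spherical diagrams fold.

An \emph{equation} over a group $H$ will mean an expression
$h_0\xi_1h_1\cdots\xi_lh_l=1$, with $l\geq1$, constants $h_i\in H$, and
distinct unknowns $\xi_i$. The complex of a finite system of equations
has one vertex, an edge for each unknown, and, for each equation, a face
attached along $\xi_1\cdots\xi_l$. Since no unknown is repeated in an
equation, a diagram folds as soon as two adjacent faces carry the same
equation.

\begin{theorem}[Gersten \cite{Ger87a,Ger87b}; see also \cite{BM16}]
\label{th:gersten}
If the complex of a system of equations over $H$ is DR, then the system
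has a solution in some group containing $H$.
\end{theorem}

\begin{theorem}[Collins and Miller \cite{CM99}]\label{th:cm}
The Boone--Britton construction gives a finitely presented group
$\Gamma$, to whose word problem the halting problem reduces, that is
obtained from a finitely generated free group by finitely many successive
HNN extensions with finitely generated free associated subgroups.
\end{theorem}

Explicitly, each extension adds a generator $t$ and relations
$t^{-1}u_it=v_i$, where $(u_i)$ and $(v_i)$ are free bases of subgroups
of the preceding group. The preceding group embeds in the new one.

\begin{lemma}\label{lem:Y}
There is a finite connected simplicial DR complex $Y$ of dimension two
such that the halting problem reduces to the word problem of $\pi_1(Y)$,
every edge lies in a triangle, and the vertices have colors $1,2,3$, with
all three colors present in every triangle.
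\end{lemma}
\begin{IEEEproof}
We may assume that every generator $x$ of $\Gamma$ occurs in a relation,
by adding an extension $t^{-1}xt=x$ if necessary. Let $Y_0$ be the
presentation complex and $Y$ its second barycentric subdivision. Color
the barycenter of an $i$-cell of the first subdivision with $i+1$. Only
the DR property needs proof, and we follow the criterion of Corson and
Trace \cite{CT00}.

Every finite non-empty set of faces in the universal cover of $Y_0$ has
an edge that occurs exactly once in their boundaries. Indeed, let $t$ be
the last added generator whose relations occur among these faces. Each
face of such a relation has two $t$-edges, starting at vertices $g$ and
$gu_i$, and the other faces in the set have none. The graph joining $g$
to $gu_i$ is a forest, since the $u_i$ are a free basis. A leaf of the
finite subforest given by our faces is the required edge.

The same holds for finite non-empty sets of triangles in the universal
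cover of $Y$. If some original face is only partly covered, use an
interior edge between a covered and an uncovered triangle. Otherwise use
the previous paragraph. Finally, lift a spherical diagram over $Y$ to the
universal cover, and take an edge lying in exactly one triangle of its
image. The diagram folds across any preimage of that edge.
\end{IEEEproof}

From now on $\Gamma=\pi_1(Y)$. We direct the edges of $Y$ from color $1$
to $2$, from $2$ to $3$, and from $3$ to $1$, and a \emph{walk} always
follows these directions. Modulo the insertion and removal of triangle
boundaries, each edge has a two-sided inverse, namely the other two sides
of any triangle containing it. The classes of walks therefore form the
edge-path groupoid of $Y$. In particular, every edge path can be
effectively replaced by a homotopic walk, and two walks are homotopic
exactly when they are related by such insertions and removals.

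Contracting a spanning tree assigns an element $\gamma(e)\in\Gamma$ to
each edge $e$. A closed walk $\pi$ is \emph{null}, i.e., null-homotopic,
if and only if the product $\gamma(\pi)$ along it equals $1$. The null
walks at a fixed vertex form an enumerable set, to which the halting
problem reduces. Hence the non-null walks are not enumerable.

Number the vertices of each color by distinct integers in $[1,n_0]$, and
write a triangle as $\tau=(\tau_1,\tau_2,\tau_3)$. Choose integers
$p_1,p_2,p_3\geq2$ such that, for each $j$, the congruence
\begin{equation}\label{eq:generic}
b_0+\sum_{i\in\{1,2,3\}\setminus\{j\}}b_ip_i\equiv0\pmod{p_j},
\qquad \abs{b_0}\leq2,\quad\abs{b_i}\leq n_0+1,
\end{equation}
has only the zero solution. Such integers exist: in $[T,2T]^3$ the bad
triples lie on a number of planes that is bounded independently of $T$.
The $p_j$ are necessarily distinct.

\begin{construction}\label{con:U}
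Let $d=(n_0+1)(p_1+p_2+p_3)$, and let $\Lambda$ be a large multiple of
$p_1p_2p_3$. Set $k=30\Lambda$, $K=k+d$, and
\[ U=\{k,K-2,K-1,K\}\cup\{\ell(\tau)\mid\tau\text{ a triangle of }Y\},
\qquad \ell(\tau)=k+\sum_{j=1}^3\tau_jp_j. \]
\end{construction}

The set $\Delta$ does not depend on $\Lambda$, and \eqref{eq:top} holds.
By \eqref{eq:generic}, the listed lengths are distinct, and
\begin{quote}
$(\star)$ two distinct elements of $U$ are congruent modulo $p_j$ exactly
when they are $\ell(\tau)$ and $\ell(\tau')$, for triangles $\tau,\tau'$
that differ only in their vertex of color $j$.
\end{quote}

Let $A_j=10^{p_j-1}$, and call a word \emph{$j$-periodic} if it is a
substring of a power of $A_j$. The \emph{run} of the vertex with color
$j$ and number $x$ is $A_j^{10\Lambda/p_j+x}$. Fix a triangle, let $x_0$
be its vertex of color $1$, and let $u_0$ be the concatenation of its
three runs in the order of their colors. For a closed walk $\pi$ at
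$x_0$, let $[\pi]$ be the concatenation of the runs of its vertices, with
the final visit to $x_0$ omitted. Define the binary words
\[ X_\pi=u_0^2\,[\pi]\,u_0^2,\qquad X_\epsilon=u_0^4. \]
They all have length at least $2K$, the same $K$-prefix, and the same
$K$-suffix.

\begin{lemma}\label{lem:yes}
If $\pi$ is null, then $X_\pi\equiv X_\epsilon$.
\end{lemma}
\begin{IEEEproof}
Consider the insertion of the boundary of a triangle $\tau$ at a vertex
of a walk. Let $v$ be the window that starts $10\Lambda$ letters before
the run of this vertex. It lies within this run and its two neighbors,
and depends only on the vertex. The insertion therefore replaces $v$ by a
word $vzv$ with $\abs{vz}=\ell(\tau)$. Both letters occur in
$\pref_d(v)$, so Lemma~\ref{lem:loop} applies.
\end{IEEEproof}

The converse must take account of all duplications, and not only those
that correspond to triangles. Define the word
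\[ Q=A_3^{9\Lambda/p_3}A_1^{9\Lambda/p_1}. \]

\begin{theorem}\label{th:embed}
For all large enough $\Lambda$, there are a group $H\supseteq\Gamma$ and
a balanced labeling $f:\Sigma^k\to H$ such that $f(v)=1$ for every window
$v$ not containing $Q$, and $f(X_\pi)$ is conjugate to $\gamma(\pi)$ for
every closed walk $\pi$ at $x_0$.
\end{theorem}

The plan of the proof is as follows. We first label three windows in each
cyclic word that represents a triangle. This unbalances some words that
have one defect. We repair them by labeling further windows, which
unbalances only words with two defects, and so on. Once the words have
enough defects, all of them can be repaired at once.

\begin{IEEEproof}
Set $N=5\abs{U}+2$, $E=4N$, and $P=(2E+4)d$, and assume
$\Lambda\geq8P(N+2)$. A word is \emph{aperiodic} if it has no period in
$\{1,\dots,d\}$. A word containing an aperiodic word is aperiodic.

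\emph{Step 1: The equations.}
Comparing the distances between consecutive $1$'s shows that two distinct
occurrences of $Q$ overlap in at most $p_1$ letters. Since
$\abs{Q}=18\Lambda$, the word $Q$ occurs at most once in a window, and at
most once in a cyclic word with length in $U$. Such a cyclic word, if it
contains $Q$, is a rotation of $Qs$. We call any $s\in\Sigma^*$ with
$\ell(s):=\abs{Qs}\in U$ a \emph{body}. The cyclic windows of $Qs$ that
contain $Q$ are, in order,
\[ s[i]=\suff_{12\Lambda-i}(s)\,Q\,\pref_i(s),\qquad 0\leq i\leq12\Lambda. \]
We call $s[i]$ the \emph{view} of $s$ at $i$. It omits the $\ell(s)-k$
letters that follow $\pref_i(s)$, which we call its \emph{hole}. We have
$s[i]=s'[i']$ exactly when $i=i'$ and $s'$ is obtained from $s$ by
replacing the hole. Since windows without $Q$ get the label $1$, we need
\begin{equation}\label{eq:body}
f(s[0])f(s[1])\cdots f(s[12\Lambda])=1
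\end{equation}
for every body $s$.

\emph{Step 2: Sites.}
The \emph{clean} body of a triangle $\tau$ is
\[ s_\tau=A_1^{\Lambda/p_1+\tau_1}A_2^{10\Lambda/p_2+\tau_2}
          A_3^{\Lambda/p_3+\tau_3}, \]
so that $\ell(s_\tau)=\ell(\tau)$. The \emph{site} of color $j$ and level
$n$, $0\leq n<N$, is the position
\[ \sigma(j,n)=o_j+8P(n+1),\qquad (o_1,o_2,o_3)=(0,\Lambda,11\Lambda). \]
Sites are at least $8P$ apart. In every clean body, the positions within
$4P$ of a site of color $j$ lie in the power of $A_j$. An \emph{edit} at
a site $\sigma$ replaces at most $d$ letters immediately after position
$\sigma$ by at most $d$ letters. A word is \emph{near} if it is obtained
from a clean body by at most $E$ edits.

During $E$ edits a letter moves by at most $Ed$. Hence a stretch of a
clean body that is more than $(E+1)d$ away from all sites is only
shifted. It follows that in a near word, for each site $\sigma$ of color
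$j$, the two stretches of positions $i$ with
\begin{equation}\label{eq:flank}
P-3d<\abs{i-\sigma}\leq3P
\end{equation}
are $j$-periodic. The \emph{neighborhood} of $\sigma$ is the substring at
positions $\abs{i-\sigma}\leq P$. The site is \emph{intact} if its
neighborhood is $j$-periodic, and \emph{broken} otherwise. Near words
have the following three properties.
\begin{enumerate}
\item[(a)] \emph{An edit at one site does not change whether another site
is intact.} By \eqref{eq:flank}, an intact neighborhood extends to a
$j$-periodic substring of radius $3P$. This applies both before and after
the edit, which shifts the letters around the other site by at most $d$.

\item[(b)] \emph{The neighborhood of a broken site is aperiodic.} It
begins with $3d$ letters that are $j$-periodic. A period of at most $d$
would thus be a multiple of $p_j$, and would make the whole neighborhood
$j$-periodic.

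\item[(c)] \emph{Suppose two distinct bodies $s,s'$ have the same view at
a site $\sigma$ of color $j$, which is intact in both. Then
$\ell(s)=\ell(\tau)$ and $\ell(s')=\ell(\tau')$ for distinct triangles
that differ only in color $j$, and $s'$ is obtained from $s$ by adding
$\tau'_j-\tau_j$ periods at $\sigma$.} Here a negative number means
removal. Indeed, the bodies agree on both sides of the hole and are
$j$-periodic across it. So each hole is determined by its length, and the
two lengths are congruent modulo $p_j$. Now use $(\star)$.
\end{enumerate}

\emph{Step 3: Levels.}
Let $s$ be a near body whose three sites of level $n$ are intact. If
$\ell(s)=\ell(\tau)$, its \emph{level-$n$ family} has one body for each
triangle $\tau'$, obtained by adding $\tau'_j-\tau_j$ periods at
$\sigma(j,n)$ for $j=1,2,3$. These are three edits, and they leave the
three sites intact. If $\ell(s)\in\{k,K-2,K-1,K\}$, the family is
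$\{s\}$. Repeating this operation on a member of a family gives the same
family.

Let $\cC_0$ be the set of clean bodies, which is a level-$0$ family. For
$n=0,\dots,N-1$, define the following sets in turn:
\begin{itemize}
\item $\cV_n$, the views of the bodies in $\cC_n$ at the sites of level $n$;
\item $\cB_{n+1}$, the bodies outside $\cC_n$ that have a view in $\cV_n$;
\item if $n+1<N$, the union $\cC_{n+1}$ of the level-$(n+1)$ families of
the bodies in $\cB_{n+1}$.
\end{itemize}
We claim that each body in $\cB_n$ or $\cC_n$ is at most $4n$ edits from
a clean body, has exactly one broken site at each level below $n$, and
has no other broken site. This holds for $\cC_0$. A body
$s'\in\cB_{n+1}$ comes from some $s\in\cC_n$ by one edit at a site of
level $n$. That site is broken in $s'$, since otherwise (c) puts $s'$ in
the family of $s$. By (a), the other sites keep their status. Passing to
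$\cC_{n+1}$ takes three more edits and changes no status. The claim
follows.

We now label $\cV_0,\cV_1,\dots,\cV_{N-1}$ in this order. These sets are
disjoint, and all windows not yet treated have the label $1$. Give
$s_\tau[\sigma(j,0)]$ the label $\gamma(e)$, where $e$ is the side of
$\tau$ opposite its vertex of color $j$. This is well defined by (c).
Equation \eqref{eq:body} holds on $\cC_0$, since its left side is the
product around a triangle.

At stage $n\geq1$, regard the labels of $\cV_n$ as unknowns, and consider
the equations \eqref{eq:body} for $s\in\cC_n$. Each has exactly three
unknowns. We check that every spherical diagram over this system folds.
If a face carries a body $s$ with $\ell(s)\in\{k,K-2,K-1,K\}$, then by
(c) its unknowns occur in no other equation, and the diagram folds.
Otherwise, map a face carrying $s$ to the triangle $\tau$ with
$\ell(s)=\ell(\tau)$, and map its edge $s[\sigma(j,n)]$ to the side
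opposite color $j$. By (c) these maps agree on shared edges, so they give
a spherical diagram over $Y$. By Lemma~\ref{lem:Y}, two adjacent faces
are mapped to the same triangle. Their bodies have the same length and
share a view at an intact site, so they are equal by (c).

Theorem~\ref{th:gersten} now gives labels for $\cV_n$ in a larger group.
The equations of earlier stages are not disturbed, because a body with a
view in $\cV_n$ has at least $n$ broken sites. After stage $N-1$,
equation \eqref{eq:body} holds for every body outside $\cB_N$.

\emph{Step 4: The remaining bodies.}
A \emph{chain} in a body $s$ is a decomposition
\[ s=W_0z_1W_1z_2\dots z_{N-1}W_{N-1}, \]
where all the $W_i$ are aperiodic, and the lengths of the gaps $z_i$
consist, in some order, of five copies of every element of $\Delta$ and
one extra copy of $\ell(s)-k$. By (b), a body in $\cB_N$ has $N$
aperiodic neighborhoods, which are more than $d$ apart. So it has a
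chain.

Six gaps of a chain have length $\ell(s)-k$, and each is the hole of a
view. Call a window \emph{rich} if it arises in this way from some chain
of some body. Any body with a rich view has a chain, obtained by putting
its own hole in the place of the gap.

No body $s'\neq s$ has two of the six views given by a chain of $s$.
Suppose it has those with holes $z_i$ and $z_j$, $i<j$. Then $s'$ begins
with $W_0z_1\dots W_{j-1}$ and ends with $W_iz_{i+1}\dots W_{N-1}$. If
$\abs{s'}=\abs{s}$, these two words cover $s'$, and $s'=s$. Otherwise they
display $W_i$ at two positions whose distance is
$\abs{\ell(s')-\ell(s)}\in\{1,\dots,d\}$. This contradicts the
aperiodicity of $W_i$.

Now discard the labels of all rich windows and regard them as unknowns.
Consider \eqref{eq:body} for all bodies that have a chain. In a spherical
diagram over this system that does not fold, every face has at least six
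distinct neighbors, by the previous paragraph. This is impossible, since
a finite simple planar graph has a vertex of degree at most five. So
Theorem~\ref{th:gersten} gives a solution in a group $H$ containing all
previous labels. A body without a chain has no rich view and is not in
$\cB_N$, so its equation still holds. Hence $f$ is balanced.

\emph{Step 5: The label of $X_\pi$.}
The word $Q$ occurs in $X_\pi$ exactly at the junctions from a run of
color $3$ to a run of color $1$. Consider one such junction, preceded by
the runs of the vertices $x,y,z$ and followed by those of $x',y',z'$. A
window containing this occurrence is $tQt'$, where each of $t$ and $t'$
lies within three consecutive runs. An aperiodic substring must cross a
junction of runs, so $t$ and $t'$ together contain at most four disjoint
aperiodic substrings. As $N>4$, the window is not rich.

Its label is therefore $1$ unless $\abs{t'}$ is a site. If this site has
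color $1$, $2$, or $3$, then the window is a view of $s_\tau$ for any
triangle $\tau$ containing the edge $yz$, $zx'$, or $x'y'$, respectively.
A clean body has no view in $\cV_n$ for $n\geq1$. The junction thus
contributes exactly $\gamma(yz)\gamma(zx')\gamma(x'y')$. Multiplying over
all junctions gives $f(X_\pi)=\gamma(e)^{-1}\gamma(\pi)\gamma(e)$, where
$e$ is the edge of the fixed triangle that leaves $x_0$.
\end{IEEEproof}

\begin{corollary}\label{cor:wp}
The words $X_\pi$ and $X_\epsilon$ are confusable if and only if $\pi$ is
null.
\end{corollary}
\begin{IEEEproof}
If $\pi$ is null, use Lemma~\ref{lem:yes} and Theorem~\ref{th:conf}.
Otherwise $f(X_\pi)\neq1=f(X_\epsilon)$, and Lemma~\ref{lem:inv} applies.
\end{IEEEproof}

\section{Uncomputability of Codes and Capacity}\label{sec:main}

It remains to show that the capacity is sensitive to each single walk. Fix
$q\geq2$ and $\varepsilon>0$, and let $U$ be given by
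Construction~\ref{con:U}. Let $\cP$ be the set of words in $\Sigma^m$
that share no substring of length $\Lambda$ with $Q$, and write
$\omega=\omega_\cP$. The fraction of words omitted by $\cP$ is at most
$k^2q^{-k/30}$. Since $\Delta$, $L$, and $\kappa$ do not depend on
$\Lambda$, we may fix $\Lambda\geq L$ so large that
Lemma~\ref{lem:short} and Theorem~\ref{th:embed} apply, and, by
Theorem~\ref{th:code},
\begin{equation}\label{eq:high}
\ccap_q(*)_U>1-\min\{\kappa,\varepsilon\}.
\end{equation}

Define a labeling into the free product $H*F$ by
$\Theta(v)=f(v)\omega(v)$, $v\in\Sigma^k$. A cyclic word with length in
$U$ that has a nontrivial $\omega$-label consists of a zone and a payload
in $\cP$. It cannot contain $Q$, since the payload would then contain at
least $(18\Lambda-L)/2\geq\Lambda$ consecutive letters of $Q$. Thus at
most one of $f$ and $\omega$ is nontrivial on the windows of any such
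cyclic word, and $\Theta$ is balanced. Also $\Theta(X_\pi)=f(X_\pi)$,
because $X_\pi$ does not contain $0^{d+1}$.

For a closed walk $\pi$ at $x_0$, consider the channel that may both
perform duplications and replace any occurrence of $X_\epsilon$ by
$X_\pi$. We call its outputs \emph{$\pi$-descendants} and its codes
\emph{$\pi$-codes}, and denote its capacity by $\ccap^\pi$. Every
$\pi$-code is a code, so $\ccap^\pi\leq\ccap_q(*)_U$.

\begin{lemma}\label{lem:null}
If $\pi$ is null, then every code is a $\pi$-code.
\end{lemma}
\begin{IEEEproof}
Say that $x$ \emph{covers} $y$ if every descendant of $y$ has a
descendant in $D_U^*(x)$. This relation is transitive, and a word covers
its own descendants. By Lemmas~\ref{lem:replace} and~\ref{lem:yes}, a
word therefore covers all its $\pi$-descendants. Suppose $y$ is a
$\pi$-descendant of both $x$ and $x'$. Then $y$ has a descendant in
$D_U^*(x)$, and that word has a descendant in $D_U^*(x')$. So $x$ and
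$x'$ are confusable.
\end{IEEEproof}

\begin{lemma}\label{lem:gap}
If $\pi$ is not null, then $\ccap^\pi<\ccap_q(*)_U$.
\end{lemma}
\begin{IEEEproof}
Let $g=\Theta(X_\pi)\in H\setminus\{1\}$ and $R=\ccap_q(*)_U$, and assume
to the contrary that $\ccap^\pi=R$. For infinitely many $n$ there is then
a $\pi$-code $C$ of length $n$ and size $q^{Rn-o(n)}$. By
\eqref{eq:high} and Lemma~\ref{lem:short}, we may assume that
$\|\omega(w)\|\geq cn$ for all $w\in C$. We shall enlarge $C$ to a code
whose rate exceeds $R$.

For each $v\in\Sigma^k$ that contains $01$, Lemma~\ref{lem:reach} gives a
descendant $\alpha_vX_\epsilon\beta_v$ of $v$. Put
$v^+=\alpha_vX_\pi\beta_v$. This is a $\pi$-descendant of $v$ that begins
with $v$. Let $J$ be the largest length of the words $v^+$.

Let $w\in C$, and let $g_i\in F$ be the product of the $\omega$-labels of
its first $i-1$ windows. For each integer $0\leq j<cn$ there is a
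position $i$ with $\|g_i\|=j$ and $\|g_{i+1}\|=j+1$. The window at $i$
has a nontrivial $\omega$-label, so it contains $01$. Hence there is a
set $I$ of at least $c'n$ positions, $c'=cq^{-k}$, at which the same
window $v$ occurs and the $g_i$ are distinct.

For $S=\{i_1<\dots<i_l\}\subseteq I$, form $w_S$ by replacing $v$ with
$v^+$ at the positions of $S$, from right to left. The replacement at $i$
preserves the first $i+k-1$ letters, so $w_S$ is well defined and is a
$\pi$-descendant of $w$. Put
\[ a_i=\Theta\bigl(\pref_{i-1}(w)\,\alpha_v\pref_{k-1}(X_\epsilon)\bigr). \]
Replacing $v$ by $\alpha_vX_\epsilon\beta_v$ does not change $\Theta$.
Replacing that copy of $X_\epsilon$ by $X_\pi$ then changes the label from
a product $a_i\cdot1\cdot b$ to $a_i\cdot g\cdot b$. Therefore
\[ \Theta(w_S)=(a_{i_1}ga_{i_1}^{-1})\cdots(a_{i_l}ga_{i_l}^{-1})\,\Theta(w). \]
The image of $a_i$ in $F$ is
$\bar a_i=g_i\,\omega(\alpha_v\pref_{k-1}(X_\epsilon))$, and these
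elements are distinct for $i\in I$. Apply the natural homomorphism from
$H*F$ to the wreath product $(\bigoplus_F H)\rtimes F$. It sends
$a_iga_i^{-1}$ to a function $F\to H$ whose support is exactly
$\{\bar a_i\}$. So $\Theta(w_S)\Theta(w)^{-1}$ determines $S$, and by
Lemma~\ref{lem:inv} the words $w_S$ are pairwise non-confusable. Words
coming from different codewords are also non-confusable, because $C$ is a
$\pi$-code.

Fix $0<\eta<c'$, and take all $w_S$ with $w\in C$ and
$\abs{S}=\lfloor\eta n\rfloor$. Their lengths lie between $n$ and
$n+J\eta n$. For the most frequent length $n'$,
\[ q^{Rn-o(n)}(c'/\eta)^{\eta n}\leq A_q(n';*)_U
   \leq q^{R(n+J\eta n)+o(n)}. \]
Letting $n\to\infty$ gives $\log_q(c'/\eta)\leq RJ$, which is false for
small $\eta$.
\end{IEEEproof}

We can now state the main results.

\begin{theorem}\label{th:main}
For every $q\geq2$ and $\varepsilon>0$ there is a finite set $U$, with
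$\ccap_q(*)_U>1-\varepsilon$, for which the following hold.
\begin{enumerate}
\item It is undecidable whether a given word is confusable with a certain
fixed word.
\item The function $n\mapsto A_q(n;*)_U$ is not computable.
\item If an algorithm outputs, on each input $n$, an $(n,M_n;*)_U$ code,
then
\[ \limsup_{n\to\infty}\frac1n\log_qM_n<\ccap_q(*)_U. \]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Take $U$ as above. The first claim is Corollary~\ref{cor:wp}.

For the second, a binary word is never confusable with a non-binary one.
Hence $A_q(n;*)_U=A_2(n;*)_U+A'(n)$, where $A'(n)$ is the largest size of
a code of non-binary words. Listing the confusable pairs gives
non-increasing integer upper bounds on both summands, which are
eventually exact. If the sum were computable, we could wait until the
bounds add up to it, and so compute $A_2(n;*)_U$. By
Theorem~\ref{th:conf}, this is the number of equivalence classes in
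$\{0,1\}^n$. We could then list confusable pairs until the graph they
form on $\{0,1\}^n$ has that many components, and so decide equivalence
of binary words of equal length. Since $K-1$ and $K$ are coprime, we can
find descendants of $X_\pi$ and $X_\epsilon$ of equal length. We would
thus decide whether $\pi$ is null.

For the third, assume an algorithm outputs codes $C_n$ for which the
limit superior equals the capacity. Given $\pi$, search for an $n$ and
two distinct words of $C_n$ with a common $\pi$-descendant. If $\pi$ is
null, the search never succeeds, by Lemma~\ref{lem:null}. Otherwise it
succeeds, since by Lemma~\ref{lem:gap} the $C_n$ cannot all be
$\pi$-codes. So the non-null walks are enumerable, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{th:binary}
There is a finite set $U$ such that $\ccap_2(*)_U$ is computable from
above but not from below. This number is Turing equivalent to the halting
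problem.
\end{theorem}
\begin{IEEEproof}
Take $U$ as above, with $q=2$. Let $\equiv_\pi$ be the equivalence
relation generated by duplications and by replacements of $X_\epsilon$
with $X_\pi$. Let $b_\pi(n)$ be the number of its classes that meet
$\{0,1\}^n$. The relation is compatible with concatenation, so
$b_\pi(n+n')\leq b_\pi(n)b_\pi(n')$, and
\[ \rho_\pi:=\lim_{n\to\infty}\frac1n\log_2b_\pi(n)
   =\inf_{n}\frac1n\log_2b_\pi(n). \]
The relation $\equiv_\pi$ is enumerable. Hence one algorithm, given
$\pi$, computes $\rho_\pi$ from above.

If $\pi$ is null, then $\equiv_\pi$ coincides with $\equiv$ by
Lemma~\ref{lem:yes}, and $\rho_\pi=\ccap_2(*)_U$ by
Theorem~\ref{th:conf}. In particular, the capacity is computable from
above, and therefore computable with an oracle for the halting problem.
If $\pi$ is not null, then one word from each class forms a $\pi$-code,
and $\rho_\pi<\ccap_2(*)_U$ by Lemma~\ref{lem:gap}.

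Now suppose we are given lower bounds that converge to the capacity. A
walk $\pi$ is non-null exactly when one of the computed upper bounds on
$\rho_\pi$ is smaller than one of these lower bounds. We can thus list
the non-null walks, and since the null walks are enumerable, we can solve
the halting problem. So no algorithm produces such lower bounds, and an
oracle for the digits of the capacity solves the halting problem.
\end{IEEEproof}

\begin{corollary}
For this $U$, both $\ccap_2(*)_U$ and $2^{\ccap_2(*)_U}$ are
transcendental. In particular, the capacity is not that of any
finite-state constrained system.
\end{corollary}
\begin{IEEEproof}
Algebraic numbers, and logarithms of positive ones, are computable.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We showed that a finite set of duplication lengths can encode the word
problem of a group, and that the capacity of the channel detects every
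instance of it. Thus optimal, and even capacity-achieving, $(n,M;*)_U$
codes cannot be constructed for general $U$. The same invariants give
explicit codes of rate close to $1$ when the lengths are long and close
together.

Some questions are left open. For $q\geq3$ we proved that no algorithm
achieves the capacity, but not that the capacity is an uncomputable
number. The obstacle is Example~\ref{ex:three}, which prevents us from
computing it from above. We also do not know whether the same phenomena
occur when $U$ is an interval, and in particular for $U=\{1,\dots,k\}$.
Finally, Theorem~\ref{th:code} shows that the capacity for
$U=\{k,\dots,k+d\}$ tends to $1$ when $d=o(\sqrt k)$, and it would be
interesting to know whether $\sqrt k$ is the true threshold.

\appendix

We prove Lemma~\ref{lem:short}. We use Haagerup's inequality
\cite{Haa79}: if a function $\nu$ on a free group $F$ is supported on the
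elements of length $j$, then convolution with $\nu$ has operator norm at
most $(j+1)\|\nu\|_2$ on $\ell^2(F)$.

Write $\omega=\omega_\cP$, let $w\in\Sigma^n$ be uniformly random, and
put $b=\lfloor(n-k)/(3k)\rfloor$. Decompose
\[ w=y_0x_1y_1\dots x_by_by',\qquad \abs{y_i}=k,\quad\abs{x_i}=2k, \]
and condition on $y_0,\dots,y_b,y'$. Then $\omega(w)=G_1\cdots G_bG'$,
where $G'$ is fixed and the elements
\[ G_i=\omega\bigl(y_{i-1}x_i\pref_{k-1}(y_i)\bigr) \]
are independent and satisfy $\|G_i\|\leq3k$.

We first bound $\Pr[G_i=g]$ for a fixed $g$ with $\|g\|\leq3k$. A
\emph{template} is a word of the form \eqref{eq:block} with an arbitrary
$W\in\Sigma^m$. It prescribes two intervals of at most $L$ letters each.
Consider the $\lfloor k/(2L)\rfloor$ offsets $0,L,2L,\dots$ in $x_i$.
Since $m\geq k/2$, the intervals prescribed by templates at these offsets
are pairwise disjoint. So $x_i$ contains no template with probability at
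most $(1-q^{-2L})^{\lfloor k/(2L)\rfloor}$.

Suppose a template occurs, its word $W$ is in $\cP$, and $W$ occurs
nowhere else in $y_{i-1}x_iy_i$. As in the proof of
Theorem~\ref{th:code}, exactly one factor of the product defining $G_i$
is $e_W^{\pm1}$, so this factor survives in the reduced word. Hence, if a
template occurs and $G_i=g$, some substring of $x_i$ of length $m$ is
outside $\cP$, or occurs at a second position of $y_{i-1}x_iy_i$, or is
one of the at most $3k$ payloads appearing in $g$.

A substring of $x_i$ at a given position equals a given word with
probability $q^{-m}$. It equals the substring at another given position
with the same probability, even if they overlap: expose its letters one
by one, starting from the side on which the other position lies.
Altogether,
\[ \Pr[G_i=g]\leq(1-q^{-2L})^{\lfloor k/(2L)\rfloor}
   +2k\left(q^{-k/40}+7kq^{-m}\right)\leq q^{-c_1k} \]
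for all large $k$, where $c_1>0$ depends only on $q$ and $\Delta$.

The distribution of $G_i$ therefore has $\ell^2$-norm at most
$q^{-c_1k/2}$. Split it according to length and apply Haagerup's
inequality. For large $k$, its convolution operator has norm at most
\[ (3k+1)^2q^{-c_1k/2}\leq q^{-c_1k/3}. \]
Composing $b$ such operators and removing the conditioning, we get
\[ \Pr[\omega(w)=g]\leq q^{-c_1kb/3}=O\bigl(q^{-c_1n/9}\bigr) \]
uniformly in $g\in F$, with $k$ fixed. There are at most $(2q^m+1)^{cn}$
elements of length less than $cn$. The lemma follows with $\kappa=c_1/10$
and any $c>0$ for which $c\log_q(2q^m+1)<c_1/90$.

\end{document}
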